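# Quantized plateaus and the size of many-body zero modes in the Sachdev-Ye-Kitaev model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quartic Sachdev-Ye-Kitaev (SYK) model of $k$ Majorana fermions has many-body zero modes that imprint its Altland-Zirnbauer class on long-time plateaus of correlation functions. The plateau heights are exponentially small in $k$, and have so far been obtained numerically or from random-matrix and gravitational models. We embed the single-particle weight of the zero modes in a family of $2n$-point echo correlation functions, and compute their plateaus rigorously when $n$ exceeds a constant multiple of $k$. In units of the inverse Hilbert space dimension, the plateau equals $2T_\pm^2/(1-e^{-8n/k})$ up to a vanishing error, with high probability for a single realization. Here $T_+^2$ (even $n$) and $T_-^2$ (odd $n$) are the squares of time reversal and particle-hole symmetry, so the plateaus separate all eight real classes. The proof rests on a structure theorem: zero modes of bounded mean operator size are asymptotically polynomials in the Hamiltonian, and every odd-parity zero mode has mean size at least of order $k^{1/5}$. In the two complex classes, the plateaus tend to zero with increasing $n$.

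## I. Introduction

The SYK model [1,2] is a standard testing ground for many-body quantum chaos. For a finite number $k$ of Majorana fermions, its antiunitary symmetries depend on $k \bmod 8$ [3], and so do its level statistics [4,5].

Behrends, Bardarson, and Béri [6] showed that this pattern is visible beyond level statistics. They constructed many-body zero modes, i.e., operators commuting with the Hamiltonian, and found which classes allow them to overlap with a single Majorana fermion. The overlap $w_k$ gives the two-point function a plateau $w_k/M$, where $M$ is the Hilbert space dimension. Symmetry decides when $w_k$ must vanish, but its value was obtained numerically. Classes DIII and CII, for example, share both their level statistics and a nonzero $w_k$; the plateau separates them through a fitted prefactor.

Later work estimated plateaus by treating the expansion coefficients of the zero modes as random [7], or by using random eigenvectors and crosscap geometries in two-dimensional gravity [8]. For the quartic model, the random-eigenvector prediction misses a $k$-dependent factor, which Ref. [9] supplies numerically. The recent rigorous results of Refs. [10,11] concern the local density of states and eigenvector delocalization, and do not determine plateaus.

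This leaves two questions. Is there a plateau that can be derived from the quartic Hamiltonian itself and that identifies the symmetry class? And which of the exponentially many zero modes are simple operators?

In this work, we answer both. We consider $2n$-point functions with plateaus $I_n/M$, where $I_1=w_k$. We prove that, with probability tending to one,

$$
I_n=\frac{2T_\pm^2}{1-e^{-8n/k}}+O(k^{-1/12})\qquad\text{for all } n\ge\tau_0k. \tag{1}
$$

Here $\tau_0$ is an absolute constant, the upper sign applies to even $n$ and the lower to odd $n$, and $T_\pm^2=0$ if the symmetry is absent. To our knowledge, this is the first derivation of a nonzero Majorana correlation plateau of the quartic model, including its prefactor, that makes no assumption about the eigenvectors.

Our key observation is that $I_n$ is fixed exactly by the spectrum of the operator size [12,13] compressed to the space of zero modes. We show that the bottom of this spectrum is $0,4,8,\dots$ and belongs to polynomials in the Hamiltonian. Conserved operators of small size have been studied as slow modes of weakly dissipative dynamics [14], and the size of polynomials in the SYK Hamiltonian was analyzed in Ref. [15]. What we add is that no other zero modes contribute. This parallels proofs that certain spin chains have no nontrivial local conserved quantities [16], but it also covers operators with tails of arbitrary size.

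Section II fixes the notation. We prove the structure theorem in Sec. III and derive Eq. (1) in Sec. IV. Section V treats the complex classes, and Sec. VI discusses what remains open. The Appendix contains the probabilistic estimate used in Sec. III.

## II. Model and symmetry classification

Let $\gamma_1,\dots,\gamma_k$ be Hermitian with $\{\gamma_x,\gamma_y\}=2\delta_{xy}$, and let $\Gamma_S$ be the ordered product of the $\gamma_x$ with $x\in S$. We study

$$
H=\sum_{|I|=4}J_I\Gamma_I , \tag{2}
$$

with independent centered Gaussian couplings of variance $\sigma^2=6/k^3$, extended antisymmetrically in their four indices. As in Ref. [6], for odd $k$ the Hilbert space includes one decoupled Majorana fermion, so $M=2^{\lceil k/2\rceil}$.

The antiunitary $T$ with $T\gamma_xT^{-1}=\gamma_x$ commutes with $H$. It is denoted by $T_+$ if it preserves fermion parity and by $T_-$ if it flips it; for odd $k$ both versions exist [3,6]. We write $\eta_\pm(k)$ for $T_\pm^2$, with zero for an absent symmetry:

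| $k \bmod 8$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| Class | AI | BDI | D | DIII | AII | CII | C | CI |
| $\eta_+$ | $+1$ | $+1$ | $0$ | $-1$ | $-1$ | $-1$ | $0$ | $+1$ |
| $\eta_-$ | $0$ | $+1$ | $+1$ | $+1$ | $0$ | $-1$ | $-1$ | $-1$ |

We extend $\eta_\pm$ periodically to all integers. The table is summarized by

$$
\eta_+(k)+i\eta_-(k)=M\,2^{-k/2}e^{i\pi k/4}. \tag{3}
$$

The $2^k$ strings $\Gamma_S$ are orthonormal for $\langle X,Y\rangle=\mathrm{tr}(X^\dagger Y)/M$. We reserve $\mathrm{Tr}$ for traces over the operator space that they span. The size $\mathcal S$ is defined by $\mathcal S\Gamma_S=|S|\Gamma_S$. Its eigenspaces are denoted by $\Lambda^s$, and $Y_s$ is the component of $Y$ in $\Lambda^s$. The mean size of a normalized $Y$ is $\langle Y,\mathcal SY\rangle$.

Let $Y\mapsto Y^{\mathsf T}$ be the linear map that reverses the order of Majorana factors, so $\Gamma_S^{\mathsf T}=\Gamma_S^\dagger=(-1)^{s(s-1)/2}\Gamma_S$ for $s=|S|$. A parity-conserving Hamiltonian is $T$ invariant exactly when $H^{\mathsf T}=H$, i.e., when all its terms have size divisible by four.

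The zero modes form the space $\mathcal Z=\{Y:[H,Y]=0\}$, with orthogonal projector $\Pi$. Our central object is the compression $\bar{\mathcal S}=\Pi\mathcal S\Pi$, regarded as an operator on $\mathcal Z$. For every $T$-invariant $H$ it has two properties.

First, commutation with $H$ changes sizes by $2\bmod 4$. Hence $\mathcal Z=\bigoplus_{r=0}^3\mathcal Z_r$, where $\mathcal Z_r$ contains only sizes $r\bmod4$, and $\bar{\mathcal S}$ preserves each $\mathcal Z_r$. The odd-parity zero modes of Ref. [6] form $\mathcal Z_1\oplus\mathcal Z_3$.

Second, $Z=\gamma_1\cdots\gamma_k$ commutes with $H$. Multiplication by $Z$ maps $\mathcal Z_r$ unitarily onto $\mathcal Z_{k-r}$, with indices modulo four, and turns $\bar{\mathcal S}$ into $k-\bar{\mathcal S}$.

Throughout, $c$ and $C$ are positive absolute constants that may change from line to line. For operators, $O(\cdot)$ refers to the operator norm.

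## III. Zero modes and their size

Let $\lambda_0\le\lambda_1\le\dots$ be the eigenvalues of $\bar{\mathcal S}$ for the Hamiltonian (2).

**Theorem 1.** *There is a constant $\tau_0\ge1$ such that, for large $k$, the following hold with probability at least $1-3(k+1)e^{-k^{1/3}}$.*

*(a) For all $\tau\ge\tau_0$,*

$$
\sum_j e^{-2\tau\lambda_j}\le\frac1{1-e^{-8\tau}}+Ck^{-1/12}. \tag{4}
$$

*(b) For each fixed $j$, $\lambda_j=4j+o(1)$. A normalized zero mode of bounded mean size $\bar s$ has squared distance at most $\bar s/(4j+4)+o(1)$ from the polynomials in $H$ of degree at most $j$.*

*(c) Every normalized zero mode in $\mathcal Z_1\oplus\mathcal Z_2\oplus\mathcal Z_3$ has mean size at least $ck^{1/5}$.*

The sum in Eq. (4) has exponentially many terms, so we need estimates that hold for all sizes up to $k$. We obtain them from a positive commutator, in the spirit of Mourre's method [17].

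### A. Polynomials in the Hamiltonian

The powers of $H$ are even and fixed by transposition, so they lie in $\mathcal Z_0$. The power $H^j$ contains only sizes up to $4j$. For $4j\le k$, its size-$4j$ component is a polynomial in the couplings that is nonzero when $H$ consists of $j$ disjoint strings. It is therefore nonzero almost surely, and $1,H,\dots,H^j$ are linearly independent.

Let $\lambda^{(0)}_0\le\lambda^{(0)}_1\le\dots$ be the eigenvalues of $\bar{\mathcal S}$ on $\mathcal Z_0$. The min-max principle gives

$$
\lambda_j\le\lambda_j^{(0)}\le4j\qquad(4j\le k). \tag{5}
$$

### B. Raising and lowering the size

We identify operator space with a fermionic Fock space through $\Gamma_S=a_S^\dagger|0\rangle$, where $a_S^\dagger$ is an ordered product of creation operators. Left multiplication by $\gamma_x$ is $a_x^\dagger+a_x$, and right multiplication is $(a_x^\dagger-a_x)(-1)^{\mathcal S}$. For sets $E$ of at most three indices, define

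$$
h^\dagger=\sum_{|I|=4}J_Ia_I^\dagger,\qquad h^\dagger_{xE}=\sum_{|A|=3-|E|}J_{xEA}\,a_A^\dagger,\qquad h_x^\dagger=h^\dagger_{x\emptyset}.
$$

These obey $\sum_xa_x^\dagger h_x^\dagger=4h^\dagger$ and $\sum_ea_e^\dagger h^\dagger_{xe}=3h_x^\dagger$.

Only terms with an odd number of annihilators survive in the commutator with $H$. This gives the usual splitting into size-raising and size-lowering parts [12,18],

$$
[H,Y]=-2(L_++L_-)Y,\qquad L_+=\sum_xh_x^\dagger a_x,\qquad L_-=L_+^\dagger. \tag{6}
$$

We next introduce operators on $k$-tuples $\Phi=(\Phi_x)$ with $\Phi_x\in\Lambda^s$:

$$
\mathsf M^{(j)}_{xy}=\sum_{|E|=j}h_{xE}h^\dagger_{yE}\quad(j=1,2,3),\qquad \mathsf F_{xy}=\frac{a_x^\dagger a_y}{k}. \tag{7}
$$

Set $\delta_s=[(s+1)/k]^{1/3}$. We have $\mathsf F=0$ for $s=0$, and $\mathsf F^2=\mathsf F(k-s+1)/k$ otherwise. Thus $0\le\mathsf F\le1$ and $\mathsf F^2=\mathsf F+O(\delta_s)$.

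In the Appendix we prove that, with the probability stated in Theorem 1,

$$
\mathsf M^{(1)}=3+6\mathsf F+O(\delta_s),\quad \mathsf M^{(2)}=3+3\mathsf F+O(\delta_s),\quad \mathsf M^{(3)}=1+O(\delta_s) \tag{8}
$$

simultaneously for all $0\le s\le k$. The rest of this section is deterministic and uses only Eqs. (5) and (8).

We need two consequences of Wick's theorem. For monomials $\alpha^\dagger,\beta^\dagger$ in the creation operators, both of degree $p$,

$$
\alpha^\dagger\beta=\sum_E(-1)^{p-|E|}\beta_E\,\alpha_E^\dagger .
$$

Here $\alpha_E^\dagger$ is obtained by moving the factors in $E$ to the front and deleting them, and is zero if one is missing. The formula follows from $a^\dagger a=1-aa^\dagger$ on the shared modes, and it extends to linear combinations.

For $p=3$ it gives

$$
\{h_x,h_y^\dagger\}=\big(\mathsf M^{(1)}-\mathsf M^{(2)}+\mathsf M^{(3)}\big)_{xy}=\big(1+3\mathsf F+O(\delta_s)\big)_{xy}. \tag{9}
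$$

For $p=4$ it gives

$$
[h,h^\dagger]=\sum_x\Big[h_xh_x^\dagger-\tfrac12\mathsf M^{(1)}_{xx}+\tfrac13\mathsf M^{(2)}_{xx}-\tfrac14\mathsf M^{(3)}_{xx}\Big].
$$

Using $h_xh_x^\dagger\le\{h_x,h_x^\dagger\}$ and $\sum_x\mathsf F_{xx}\le1$, we obtain, on $\Lambda^s$,

$$
[h,h^\dagger]\le k/4+Ck\delta_s . \tag{10}
$$

### C. A positive commutator

By Eq. (10), $2h^\dagger/\sqrt k$ resembles a boson creation operator, which adds one factor of $H$. The operator

$$
\mathcal N=\mathcal S-\frac{16}{k}h^\dagger h
$$

thus measures the size that is not accounted for by such factors. We claim that on $\Lambda^s$, for $s\ge1$,

$$
[L_-,L_+]-\frac1sL_+L_-\ \ge\ \frac13\mathcal N-C\delta_ss. \tag{11}
$$

To prove this, take a normalized $Y\in\Lambda^s$ and put

$$
\Phi_x=h_xY,\qquad Q=\|\Phi\|^2,\qquad f=\langle\Phi,\mathsf F\Phi\rangle .
$$

Since $\sum_xa_xh_x=-4h$, we have $f=16\|hY\|^2/k$, so $\langle Y,\mathcal NY\rangle=s-f$. We combine three estimates.

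First, reordering the operators gives

$$
[L_-,L_+]=\sum_{x,y}a_x^\dagger\{h_x,h_y^\dagger\}a_y-\sum_xh_x^\dagger h_x .
$$

The tuple $(a_yY)$ has squared norm $s$. Equation (9) and $\mathsf F\ge0$ therefore imply

$$
\langle Y,[L_-,L_+]Y\rangle\ge s-Q-C\delta_ss. \tag{12}
$$

Second, $L_-Y=\sum_xa_x^\dagger\Phi_x$. We may replace $\Phi$ here by $(1-\mathsf F)\Phi$, because $(a_x^\dagger)^2=0$. The map $\Phi\mapsto\sum_xa_x^\dagger\Phi_x$ has squared norm at most $s$, and $(1-\mathsf F)^2\le1-\mathsf F$. Hence

$$
\|L_-Y\|^2\le s(Q-f). \tag{13}
$$

Third, $3\Phi_x=\sum_eh_{xe}a_eY$. For any tuple $\Phi'$, the Cauchy-Schwarz inequality gives

$$
9|\langle\Phi',\Phi\rangle|^2\le s\,\langle\Phi',\mathsf M^{(1)}\Phi'\rangle .
$$

The choice $\Phi'=\Phi$ shows that $Q\le Cs$. Now choose $\Phi'=(1-\frac23\mathsf F)\Phi$. By Eq. (8),

$$
(1-\tfrac23\mathsf F)\,\mathsf M^{(1)}(1-\tfrac23\mathsf F)=3-2\mathsf F+O(\delta_s).
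$$

With $2\sqrt{uv}\le u+v$, we find $6Q-4f\le s+3Q-2f+C\delta_sQ$, and so

$$
3Q\le s+2f+C\delta_ss. \tag{14}
$$

By Eqs. (12) and (13), the expectation value of the left side of Eq. (11) is at least $s-2Q+f-C\delta_ss$. By Eq. (14), this is at least $(s-f)/3-C\delta_ss$. This proves the claim.

We now apply it to a zero mode $Y$. Equation (6) gives $L_+Y_s=-L_-Y_{s+4}$ for every $s$. Introduce the weights

$$
g_s=\Big(\frac{k}{s+4}\Big)^{1/4},
$$

which satisfy $g_{s-4}\le(1+1/s)g_s$ for $s\ge4$. Then

$$
\sum_sg_s\|L_+Y_s\|^2=\sum_{s\ge4}g_{s-4}\|L_-Y_s\|^2\le\sum_{s\ge1}g_s\Big(1+\frac1s\Big)\|L_-Y_s\|^2 .
$$

Inserting Eq. (11), and noting that $s=0$ contributes nothing, we obtain

$$
\sum_sg_s\big\langle Y_s,(\mathcal N-C_1\delta_ss)Y_s\big\rangle\le0\qquad\text{for all }Y\in\mathcal Z, \tag{15}
$$

with an absolute constant $C_1$.

### D. Counting zero modes of small size

To use Eq. (15), we must know that $\mathcal N$ has few small eigenvalues. For $\beta>0$, let $\Omega_s=\mathrm{Tr}_{\Lambda^s}e^{-\beta\mathcal N}$. The nonzero eigenvalues of $h^\dagger h$ on $\Lambda^s$ coincide with those of $hh^\dagger$ on $\Lambda^{s-4}$. Equation (10) and the monotonicity of the trace exponential then give

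$$
\Omega_s\le\binom ks e^{-\beta s}+e^{-\beta s}\,\mathrm{Tr}_{\Lambda^{s-4}}e^{16\beta hh^\dagger/k}\le\binom kse^{-\beta s}+e^{C\beta\delta_s}\Omega_{s-4},
$$

with $\Omega_s=0$ for $s<0$. Iterating, and enlarging $C_1$ if necessary, we find

$$
\Omega_s\le e^{C_1\beta\delta_ss}\sum_{\substack{0\le\ell\le s\\ \ell\equiv s\ (\mathrm{mod}\ 4)}}\binom k\ell e^{-\beta\ell}. \tag{16}
$$

The sum is at most $\mathbf 1_{4|s}+\exp(ke^{-\beta})-1$, where $\mathbf 1_{4|s}$ equals one if four divides $s$ and zero otherwise.

*Proof of (a).* Let $\epsilon=1/(8C_1)$, and let $\mathcal K$ act on $\Lambda^s$ as

$$
\mathcal K=s+\epsilon g_s(\mathcal N-C_1\delta_ss).
$$

By Eq. (15), $\langle Y,\mathcal KY\rangle\le\langle Y,\mathcal SY\rangle$ on $\mathcal Z$. Jensen's inequality, applied to an orthonormal eigenbasis of $\bar{\mathcal S}$, gives $\sum_je^{-2\tau\lambda_j}\le\mathrm{Tr}\,e^{-2\tau\mathcal K}$. Using Eq. (16) with $\beta_s=2\tau\epsilon g_s$, we get

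$$
\sum_je^{-2\tau\lambda_j}\le\sum_{s=0}^ke^{-2\tau s(1-\theta_s)}\Big[\mathbf 1_{4|s}+\exp\!\big(ke^{-\beta_s}\big)-1\Big], \tag{17}
$$

where

$$
\theta_s=\tfrac14g_s\delta_s\le\tfrac14\Big(\frac{s+4}k\Big)^{1/12}\le\tfrac12 .
$$

For $\tau\ge1$ we have

$$
ke^{-\beta_s}\le(s+4)\,g_s^4e^{-2\epsilon g_s}\le C_2(s+4)
$$

with an absolute constant $C_2$. Set $\tau_0=C_2+1$. For $\tau\ge\tau_0$, the $s$th term of Eq. (17) is at most $e^{4C_2-s}$, so the terms with $s>\sqrt k$ contribute $O(e^{-\sqrt k})$.

For $s\le\sqrt k$ we have $g_s\ge ck^{1/8}$, and the bracket equals $\mathbf 1_{4|s}+O(ke^{-ck^{1/8}})$. Moreover,

$$
0\le e^{-2\tau s(1-\theta_s)}-e^{-2\tau s}\le2\tau s\,\theta_se^{-\tau s}.
$$

The sum of these differences is $O(k^{-1/12})$, uniformly in $\tau\ge1$. What remains is bounded by $\sum_{4|s}e^{-2\tau s}=1/(1-e^{-8\tau})$, which proves Eq. (4).

*Proof of (b).* By Eq. (5), the differences $e^{-2\tau_0\lambda_j}-e^{-8\tau_0j}$ with $4j\le k$ are nonnegative. By Eq. (4), their sum is $O(k^{-1/12})$. Hence $\lambda_j\to4j$ for fixed $j$.

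Let $p_0,\dots,p_j$ be obtained by orthonormalizing $1,H,\dots,H^j$. Then

$$
\sum_{i\le j}\langle p_i,\bar{\mathcal S}p_i\rangle\le\sum_{i\le j}4i=\sum_{i\le j}\lambda_i+o(1).
$$

Since $\lambda_{j+1}-\lambda_j\to4$, the projector onto the $p_i$ differs by $o(1)$ from the projector onto the lowest $j+1$ eigenvectors of $\bar{\mathcal S}$. A normalized zero mode has weight at most $\bar s/\lambda_{j+1}$ outside these eigenvectors, which proves (b).

*Proof of (c).* Letting $\beta\to\infty$ in Eq. (16) shows that $\mathcal N\ge1-C_1\delta_ss$ on $\Lambda^s$ whenever four does not divide $s$. For a normalized $Y\in\mathcal Z_1\oplus\mathcal Z_2\oplus\mathcal Z_3$, Eq. (15) and $g_s\delta_s\le2$ give

$$
\sum_sg_s\|Y_s\|^2\le C\bar s .
$$

As $g_s$ is convex in $s$, it follows that $[k/(\bar s+4)]^{1/4}\le C\bar s$. Since $\bar s\ge1$, this yields $\bar s\ge ck^{1/5}$. ∎

## IV. Correlation functions

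### A. Echo correlation functions

Consider a sequence of Majorana operators separated by time evolutions,

$$
U(\mathbf t)=\gamma_{x_1}e^{iHt_1}\gamma_{x_2}e^{iHt_2}\cdots\gamma_{x_n}e^{iHt_n}.
$$

We repeat the sequence in the same order but with reversed times, and define

$$
I_n=\frac1{k^n}\sum_{x_1,\dots,x_n}\overline{\mathrm{tr}\big[U(\mathbf t)\,U(-\mathbf t)\big]}. \tag{18}
$$

The bar denotes an independent infinite-time average over each $t_i$. No disorder average is taken.

The times add up to zero, so $I_n/M$ is the plateau of an infinite-temperature $2n$-point function. For $n=1$ this is the two-point function, and $I_1$ is the single-particle weight $w_k$ of Ref. [6]. For $n=2$ it is the out-of-time-order function $\langle\gamma_x\gamma_y(t_1)\gamma_x(t_1+t_2)\gamma_y(t_2)\rangle$.

We now express $I_n$ through the zero modes. Define

$$
u_r(n)=\sum_{\lambda<k/2}(1-2\lambda/k)^n\ \ge0,
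$$

where the sum runs over the eigenvalues of $\bar{\mathcal S}$ on $\mathcal Z_r$.

**Theorem 2.** *For every parity-conserving, $T$-invariant Hamiltonian and every $n\ge1$,*

$$
I_n=2\sum_{r=0}^3\eta_\pm(k-2r)\,u_r(n), \tag{19}
$$

*with the upper sign for even $n$ and the lower sign for odd $n$.*

*Proof.* With Sec. V in mind, we do not assume $T$ invariance at first. Let $P_\mu$ project onto the eigenspaces of $H$. The time average turns the trace in Eq. (18) into $\sum_{\mu_1,\dots,\mu_n}\mathrm{tr}\,G^2$, with

$$
G=\gamma_{x_1}P_{\mu_1}\cdots\gamma_{x_n}P_{\mu_n}=\sum_SG_S\Gamma_S .
$$

Only sizes $s=|S|\equiv n\pmod2$ occur. Put $\iota_n=1$ for even $n$ and $\iota_n=i$ for odd $n$. Since $\Gamma_S^2=(-1)^{s(s-1)/2}$,

$$
\iota_n\,\mathrm{tr}\,G^2=M\sum_Si^{\,s}G_S^2 .
$$

We rewrite this by a Fierz transformation, like the one behind the quantum MacWilliams identities [19]. We have

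$$
\langle\Gamma_{S'},G\Gamma_{S'}G^{\mathsf T}\rangle=(-1)^{n|S'|}\sum_S(-1)^{|S\cap S'|}G_S^2,
$$

$$
\sum_{S'}(-i)^{|S'|}(-1)^{|S\cap S'|}=(1-i)^{k-s}(1+i)^s=(1-i)^ki^{\,s}.
$$

Summing the map $Y\mapsto GYG^{\mathsf T}$ over the $\mu_i$ and averaging it over the $x_i$ gives $(R\Pi')^n$, where

$$
\Pi'Y=\sum_\mu P_\mu YP_\mu^{\mathsf T},\qquad RY=\frac1k\sum_x\gamma_xY\gamma_x=(-1)^{\mathcal S}\Big(1-\frac{2\mathcal S}k\Big)Y .
$$

Because $\Pi'$ commutes with $(-1)^{\mathcal S}$, the parity factors cancel, and

$$
\iota_nI_n=M2^{-k/2}e^{i\pi k/4}\ \mathrm{Tr}\Big\{\big[(1-2\mathcal S/k)\Pi'\big]^n(-i)^{\mathcal S}\Big\}. \tag{20}
$$

If $H$ is $T$ invariant, then $\Pi'=\Pi$, and the trace equals $\sum_r(-i)^r\,\mathrm{Tr}_{\mathcal Z_r}(1-2\bar{\mathcal S}/k)^n$. Multiplication by $Z$ pairs an eigenvalue $\lambda$ on $\mathcal Z_r$ with $k-\lambda$ on $\mathcal Z_{k-r}$. Therefore

$$
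\iota_nI_n=M2^{-k/2}\sum_r\Big[e^{i\pi(k-2r)/4}+(-1)^ne^{-i\pi(k-2r)/4}\Big]u_r(n),
$$

and Eq. (3) gives Eq. (19). ∎

Only the identity has $\lambda=0$, so $I_n\to2\eta_\pm(k)$ as $n\to\infty$ at fixed $k$. Since $U(-\mathbf t)=TU(\mathbf t)T^{-1}$, this limit is a dynamical form of the classical Frobenius-Schur test for antiunitary symmetries [20]. The phase $e^{i\pi k/4}$ is the $\mathbb Z_8$ invariant that also appears in partial time reversal and in crosscap amplitudes [21,22].

### B. Plateau of the SYK model

For $n$ proportional to $k$, the plateau also depends on the dynamics.

**Theorem 3.** *On the event of Theorem 1, for all $n\ge\tau_0k$,*

$$
\Big|I_n-\frac{2\eta_\pm(k)}{1-e^{-8n/k}}\Big|\le Ck^{-1/12}.
$$

*Proof.* Put $\tau=n/k$. Equation (4) and $1-z\le e^{-z}$ give

$$
\sum_ru_r(n)\le\frac1{1-e^{-8\tau}}+Ck^{-1/12}.
$$

For $0\le z\le1$ we also have $(1-z)^n\ge e^{-nz}(1-nz^2)$. Together with Eq. (5), this gives

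$$
u_0(n)\ge\sum_{0\le j<k/8}(1-8j/k)^n\ge\frac1{1-e^{-8\tau}}-\frac Ck . \tag{21}
$$

All $u_r$ are nonnegative. Hence $u_0=1/(1-e^{-8\tau})+O(k^{-1/12})$, while $u_1$, $u_2$, and $u_3$ are $O(k^{-1/12})$. Inserting this into Eq. (19) proves the theorem. ∎

The eight columns of the table in Sec. II are distinct. For large $k$, the plateaus at two consecutive values $n\ge\tau_0k$ therefore determine the class from a single realization. For odd $n$, for example, DIII and CII have plateaus of opposite sign. The same holds for D and C, although the zero modes of class C have no single-particle weight.

The denominator in Eq. (1) arises from one zero mode for each polynomial degree $j$, with weight $e^{-8jn/k}$. It does not follow from symmetry. A sum of $k/8$ decoupled eight-Majorana SYK models has $k/8$ zero modes of size four, so its $u_0$ diverges with $k$ at fixed $n/k$.

### C. Plateaus of few-point functions

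In the three classes with $T_+^2=+1$, we can also bound the plateau at fixed order. For $k\equiv0,\pm1\pmod8$ and every even $n\ge2$, almost surely

$$
I_n\ge\frac{k}{4(n+1)}. \tag{22}
$$

The four-point plateau is thus at least $k/(12M)$. This is a rigorous counterpart, at $n=2$, of the linear growth that Ref. [6] found numerically at $n=1$.

To prove Eq. (22), we first exclude accidental degeneracies, with an argument similar to Lemma 3.1 of Ref. [11]. In each block of eight Majoranas, take the strings on $\{1,2,3,4\}$, $\{1,2,5,6\}$, $\{1,3,5,7\}$, and $\{5,6,7,8\}$. In a leftover block of seven, take the first three. These $\lfloor k/2\rfloor$ strings commute and are independent. Their sum with coefficients $1,2,4,\dots$ has simple spectrum in each irreducible representation of the Majorana algebra.

The discriminant is therefore a nonzero polynomial in the couplings, and $H$ almost surely has simple spectrum in these representations. Then $\mathcal Z$ consists of the polynomials in $H$ and, for odd $k$, their multiples by $Z$. Only $r\equiv0$ and $r\equiv k$ enter Eq. (19), both with coefficient $\eta_+(\pm k)=1$. The first inequality in Eq. (21), which holds for all $n$, now gives

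$$
I_n\ge2u_0(n)\ge2\int_0^{k/8}(1-8z/k)^n\,dz=\frac k{4(n+1)} .
$$

## V. Symmetry-breaking terms

Adding bilinear terms to Eq. (2) breaks $T$ and leads to class A for even $k$ and class AIII for odd $k$ [6]. We show that for any parity-conserving $H$ with $H^{\mathsf T}\ne H$,

$$
\lim_{n\to\infty}I_n=0 .
$$

Equation (20) still applies, with $\Pi'$ the orthogonal projector onto $\{Y:HY=YH^{\mathsf T}\}$. The Hermitian operator $\Pi'(1-2\mathcal S/k)\Pi'$ has norm one only if the range of $\Pi'$ contains an operator of size $0$ or $k$, that is, $1$ or $Z$. Both are invertible and commute with $H$, so this would force $H=H^{\mathsf T}$. The norm is thus smaller than one, and the trace in Eq. (20) tends to zero.

In all ten classes, the large-$n$ limits along even and odd $n$ are therefore $2T_+^2$ and $2T_-^2$. Classes A and AIII both give $(0,0)$. They are told apart by $I_1=w_k$, as in Ref. [6].

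## VI. Conclusion and outlook

We have derived the long-time plateau of a family of correlation functions directly from the quartic SYK Hamiltonian. Its prefactor is quantized and identifies each real Altland-Zirnbauer class. Its dependence on $n/k$ expresses the structure of the zero modes: those of bounded mean size are asymptotically polynomials in $H$, whereas the odd-parity modes have diverging mean size.

The asymptotic formula requires $n\ge\tau_0k$, and we have not evaluated or optimized $\tau_0$ or the exponents $1/12$ and $1/5$. For small $n$ we have the exact identity (19) and the lower bound (22). We do not determine the asymptotics of $w_k$, or of the single-time out-of-time-order plateau of Ref. [6]. For $w_k$, Eq. (19) shows that this would require precise information on the bulk of the spectrum of $\bar{\mathcal S}$.

Theorem 2 and Sec. V also hold for sparse, spatially local, and higher-order interactions. Extending Theorem 1 to such models would require a replacement for the commutator estimate (11). It would also be interesting to know whether all odd-parity zero modes have mean size proportional to $k$.

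## Appendix: Concentration of the operators $\mathsf M^{(j)}$

Here we prove Eq. (8). We represent the Gaussian couplings by bosons; see Refs. [23,24] for related uses of Fock spaces to bound random matrices.

### 1. A moment bound

Let $X=\sum_I\xi_IX_I$, where the $\xi_I$ are independent standard Gaussians and the $X_I$ are matrices with $d$ columns. Set

$$
\alpha_1^2=\Big\|\sum_IX_I^\dagger X_I\Big\|,\qquad\alpha_2^2=\Big\|\sum_IX_IX_I^\dagger\Big\| .
$$

Let $\kappa^2$ be the larger of the norms of the Hermitian matrices

$$
\sum_{I,I'}|I'\rangle\langle I|\otimes X_I^\dagger X_{I'},\qquad\sum_{I,I'}|I'\rangle\langle I|\otimes X_IX_{I'}^\dagger . \tag{A1}
$$

We claim that $\Delta=X^\dagger X-\mathbb EX^\dagger X$ satisfies, for even $m\ge2$,

$$
\mathbb E\,\mathrm{tr}\,\Delta^m\le d\,\big[4(\alpha_1+\alpha_2+\sqrt m\,\kappa)(\alpha_2+\sqrt m\,\kappa)\big]^m. \tag{A2}
$$

Write $\xi_I=b_I+b_I^\dagger$, so that Gaussian averages become bosonic vacuum expectation values. Then $X=V+W^\dagger$, with $V=\sum_Ib_I^\dagger X_I$ and $W=\sum_Ib_I^\dagger X_I^\dagger$. Normal ordering gives

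$$
V^\dagger V=\sum_IX_I^\dagger X_I+\sum_{I,I'}b_{I'}^\dagger b_I\,X_I^\dagger X_{I'} .
$$

The last term is the second quantization of the first matrix in Eq. (A1). On states with at most $m$ bosons, its norm is at most $m\kappa^2$. On these states, $\|V\|\le v=\alpha_1+\sqrt m\,\kappa$ and, in the same way, $\|W\|\le w=\alpha_2+\sqrt m\,\kappa$.

Now

$$
\Delta=\Big(V^\dagger V-\sum_IX_I^\dagger X_I\Big)+V^\dagger W^\dagger+WV+WW^\dagger
$$

changes the boson number by at most two. Only states with at most $m$ bosons therefore enter the vacuum expectation value of $\Delta^m$. Compressed to these states, $\Delta$ has norm at most $m\kappa^2+2vw+w^2\le2w(v+w)$. This proves Eq. (A2).

### 2. Fluctuations

Fix $s$ and $j$. We have $\mathsf M^{(j)}=X^\dagger X$ for

$$
X=\sum_x\sum_{|E|=j}|E\rangle\langle x|\otimes h^\dagger_{xE},
$$

acting on $\mathbb C^k\otimes\Lambda^s$, so $d=k\binom ks$. Each $X_I$ is $\sigma$ times a sum of at most twelve terms $\pm|E\rangle\langle x|\otimes a_A^\dagger$, one for each partition $I=\{x\}\sqcup E\sqcup A$. Each term, and its adjoint, sends a basis vector to a signed basis vector or to zero.

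The norm of a Hermitian matrix is at most its largest absolute column sum. It thus suffices to count the sets that act nontrivially on a given basis vector.

- For $\alpha_1$, the set $I$ must contain the given $x$. There are at most $k^3$ such sets, so $\alpha_1^2\le C$.
- For $\alpha_2$, the set $E$ is given, $A$ must consist of occupied modes, and $x$ is free. There are at most $k(s+2)^2$ choices, so $\alpha_2^2\le C(s+2)^2/k^2$.
- For $\kappa$, the set $I$ is given. In the first matrix of Eq. (A1), $I'$ must contain the given $x$ and another element of $I$. In the second, it must contain the given nonempty $E$ and an element of $I$ outside $E$. There are at most $4k^2$ choices in either case, so $\kappa^2\le C/k$.

Choose an even $m$ with $k\delta_s^2\le m\le k\delta_s^2+2$. Equation (A2) gives $\mathbb E\,\mathrm{tr}\,\Delta^m\le d\,(C\delta_s)^m$. Since $\ln(ez)\le3z^{1/3}$, we have $\ln k\le3m$ and $\ln\binom ks\le3m$, so $d\le e^{6m}$. By Markov's inequality,

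$$
\Pr\big(\|\Delta\|>e^7C\delta_s\big)\le e^{-m}\le e^{-k^{1/3}}.
$$

A union bound over $s$ and $j$ gives the probability in Theorem 1.

### 3. Averages

Let $\nu$ count the empty modes other than $x$. On $\Lambda^s$ it equals $k-s$ or $k-s-1$. The diagonal entries are

$$
\mathbb E\,\mathsf M^{(j)}_{xx}=\sigma^2\binom{k-4+j}{j}\binom{\nu}{3-j}=\binom3j+O\Big(\frac{s+1}k\Big).
$$

For $x\neq y$, the average vanishes when $j=3$. For $j=1,2$, the two couplings must have the same indices with $x$ and $y$ exchanged. The resulting minus sign cancels the one in $a_ya_x^\dagger=-a_x^\dagger a_y$. For $s<k$, this leaves

$$
\mathbb E\,\mathsf M^{(j)}_{xy}=\sigma^2\binom{k-4+j}{j}\binom{k-s-1}{2-j}\,a_x^\dagger a_y ,
$$

while for $s=k$ these entries vanish.

The coefficient of $\mathsf F_{xy}=a_x^\dagger a_y/k$ is thus $6+O((s+1)/k)$ for $j=1$ and $3+O((s+1)/k)$ for $j=2$. Since $\|\mathsf F\|\le1$ and the diagonal part of $\mathsf F$ has norm at most $1/k$, the averages take the values in Eq. (8) up to $O((s+1)/k)=O(\delta_s)$. Together with the fluctuation bound, this proves Eq. (8). ∎

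## References

[1] S. Sachdev and J. Ye, Phys. Rev. Lett. **70**, 3339 (1993).

[2] A. Kitaev, talks at KITP (2015); J. Maldacena and D. Stanford, Phys. Rev. D **94**, 106002 (2016).

[3] L. Fidkowski and A. Kitaev, Phys. Rev. B **83**, 075103 (2011).

[4] Y.-Z. You, A. W. W. Ludwig, and C. Xu, Phys. Rev. B **95**, 115150 (2017).

[5] J. S. Cotler *et al.*, J. High Energy Phys. 05 (2017) 118.

[6] J. Behrends, J. H. Bardarson, and B. Béri, arXiv:1812.10853.

[7] J. Behrends and B. Béri, arXiv:1908.00995.

[8] C. Yan, arXiv:2203.14436.

[9] A. M. García-García, L. Sá, J. J. M. Verbaarschot, and J.-P. Zheng, arXiv:2605.27512.

[10] L. Benigni and G. Cipolloni, arXiv:2608.03771.

[11] Y. He, arXiv:2609.35024.

[12] D. A. Roberts, D. Stanford, and A. Streicher, J. High Energy Phys. 06 (2018) 122.

[13] X.-L. Qi and A. Streicher, J. High Energy Phys. 08 (2019) 012.

[14] T.-H. Yang and D. A. Abanin, arXiv:2506.02970.

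[15] D. Chakraborty and D. Rosa, arXiv:2611.27982.

[16] N. Shiraishi, arXiv:1803.02637.

[17] E. Mourre, Commun. Math. Phys. **78**, 391 (1981).

[18] B. Bhattacharjee, X. Cao, P. Nandy, and T. Pathak, arXiv:2212.06180.

[19] P. Shor and R. Laflamme, Phys. Rev. Lett. **78**, 1600 (1997).

[20] C. Herring, Phys. Rev. **52**, 361 (1937); F. J. Dyson, J. Math. Phys. **3**, 1199 (1962).

[21] K. Shiozaki, H. Shapourian, K. Gomi, and S. Ryu, arXiv:1710.01886.

[22] D. Stanford and E. Witten, arXiv:1907.03363.

[23] A. Basu, P. K. Kothari, and S. Midha, arXiv:2607.27185.

[24] A. S. Bandeira, D. Kunisky, P. Nizić-Nikolac, L. Pesenti, and R. Wang, arXiv:2610.01982.
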